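\documentclass[twoside,12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,mathptmx}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\PP}{{\mathbb P}}
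\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\red}{{\rm red}}
\newcommand{\sm}{{\rm sm}}
\newcommand{\an}{{\rm an}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{On the homotopy sequence for the S-fundamental group scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the product formula for the S-fundamental group scheme to a homotopy sequence for flat families with reduced and connected fibers. In positive characteristic this sequence is always exact up to nilpotents. If the general fiber is weakly normal, it is exact as a sequence of group schemes in three cases: in characteristic zero, for families over a smooth projective base that lift modulo $p^2$, and for birationally isotrivial families. In these cases we also obtain exactness for Nori's fundamental group scheme.
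\end{abstract}

\section*{Introduction}

Let $k$ be an algebraically closed field and let $x$ be a point of a complete, reduced and connected $k$-scheme $X$. Vector bundles on $X$ that are nef and have a nef dual are said to be \emph{numerically flat}. They are the representations of an affine group scheme $\pi_1^S(X,x)$, the \emph{S-fundamental group scheme}. It was introduced for curves in \cite{BPS}, and in general by Langer \cite{La1} and Mehta. Its largest pro-finite quotient is Nori's fundamental group scheme $\pi_1^N(X,x)$.

Langer proved that $\pi_1^S$ commutes with products of complete varieties \cite[Theorem 4.1]{La2}. This generalized the theorem of Mehta and Subramanian on $\pi_1^N$ \cite{MS}, and it was recently extended to arbitrary ground fields by Li and Tian \cite{LT}. For the \'etale fundamental group the product formula is a special case of Grothendieck's homotopy exact sequence \cite[X, Corollaire 1.4]{SGA1}. So let $f:X\to Y$ be a \emph{fibration}, i.e., a flat morphism of complete, reduced and connected schemes with reduced and connected fibers. Setting $y=f(x)$, one asks whether
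$$\pi_1^S(X_y,x)\longrightarrow \pi_1^S(X,x)\longrightarrow \pi_1^S(Y,y)\longrightarrow 1 \leqno{(*)}$$
is exact.

Esnault, Hai and Viehweg showed that in positive characteristic this can fail for a smooth morphism of smooth projective varieties (see \cite[Section 2]{EHV} and \cite[Section 2]{La3}). Tannakian criteria for exactness are given in \cite{Zh} for $\pi_1^N$ and in \cite{LT} for $\pi_1^S$. Apart from products, the sequence is known to be exact when the general fiber has trivial S-fundamental group scheme \cite[Section 2]{La3}. For $\pi_1^N$ see also \cite{Co}, which treats certain rationally connected fibrations.

Our first main result says that in positive characteristic the failure of exactness is always infinitesimal. \emph{For every fibration, the image of the first map in $(*)$ and the kernel of the second one have the same reduced subgroup scheme.} In particular, $(*)$ is exact on $k$-points (Theorem \ref{mainA}).

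The second main result removes the nilpotents. \emph{Assume that the general fiber of $f$ is weakly normal (e.g., normal or with normal crossings). Then $(*)$ is an exact sequence of group schemes, at every point $x$, if $k$ has characteristic zero, or if $Y$ is smooth and projective and $f$ lifts to $W_2(k)$, or if $f$ is birationally isotrivial} (Theorem \ref{mainB}). There is no restriction on the prime $p$, on the dimensions, or on the singularities of the special fibers. It follows that in any bounded collection of such families over smooth projective bases, $(*)$ is exact in all large characteristics. The same statements follow for $\pi_1^N$. Examples show that weak normality is needed in each of the three cases, and that the lifting cannot be omitted. Applied to a projection, our arguments give back the product formula: in full in positive characteristic, and with one weakly normal factor in characteristic zero.

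As in \cite[Lemma 4.2]{La2}, the proofs in positive characteristic rest on boundedness of the Frobenius pull backs of a numerically flat bundle. The $n$-th pull back of a section or a subbundle on one fiber extends to the $p^n$-fold thickening of this fiber, and boundedness then forces it to extend to the nearby fibers. For liftable families we define an integer that is multiplied by $p$ under Frobenius pull back and so must vanish. This part adapts the divided Frobenius of Deligne and Illusie \cite{DI} and the semipositivity arguments based on the inverse Cartier transform (see \cite{OV}, \cite{LSZ} and \cite{La4}). Here the total space can be singular and the coefficient bundle need not lift. In characteristic zero we descend Simpson's flat connection \cite{Si} to singular schemes and apply Grothendieck's theorem.

\section{Preliminaries}

Points are $k$-points, varieties are integral, and a \emph{curve} is smooth, connected and projective unless stated otherwise. A fibration $f:X\to Y$ satisfies $f_*\cO_X=\cO_Y$, and its smooth locus $X^{\sm}$ is dense in every fiber. Its base change $X_Z\to Z$ to a complete, reduced and connected scheme $Z$ is again a fibration. The \emph{general fiber} has some property if all fibers over a dense open subset of $Y$ have it. We often omit pull backs from the notation.

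\subsection{Nefness}\label{nef}

We use the basic properties of numerically flat bundles from \cite{La1} and \cite{La2}. They form an abelian category, closed under extensions and tensor operations. Numerical flatness is preserved by pull backs. It can be tested after a surjective morphism or an algebraically closed field extension. A subbundle of a numerically flat bundle has a nef dual, and it is numerically flat if and only if it has degree zero on all curves. Sections and numerically flat subbundles of $E$ correspond to fixed vectors and stable subspaces of the representation $E(x)$. In particular, $H^0(X,E)\otimes\cO_X$ is a subbundle of $E$.

We need the Hodge index theorem in the following form \cite[XIII, Section 7]{SGA6}. Let $A$ be an ample divisor on a projective variety of dimension $d$, and let $D$ be a $\QQ$-Cartier divisor with $DA^{d-1}=0$. If $d=1$ or $D^2A^{d-2}\ge0$, then $D$ is numerically trivial. This applies in particular when $D$ is nef.

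\subsection{Frobenius pull backs}\label{frob}

In characteristic $p>0$ we denote the absolute Frobenius by $F_X$ and set $E_n=(F_X^n)^*E$. A subspace $W\subset E(x)$ gives a subspace $W^{(n)}\subset E_n(x)$. If $E$ is numerically flat, then the matrix coefficients of the representation $E_n(x)$ are the $p^n$-th powers of those of $E(x)$. This follows from the natural embedding $E_1\subset\Sym^pE$.

\begin{Lemma}\label{graph}
Let $E$ be a vector bundle on a reduced scheme $X$ of finite type over $k$. Let $S_x\subset E(x)$, $x\in X$, be $s$-dimensional subspaces that form a closed subset $\Gamma$ of the Grassmann bundle $\Gr(s,E)$. Then for large $n$ the spaces $S_x^{(n)}$ are the fibers of a subbundle of $E_n$.
\end{Lemma}

\begin{proof}
Give $\Gamma$ the reduced structure. The map $\Gamma\to X$ is proper and bijective, hence a finite universal homeomorphism. So $\cO_\Gamma^{p^n}\subset\cO_X$ for large $n$. We apply this to the local Grassmann coordinates of $S_x$.
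\end{proof}

Let $f:X\to C$ be a flat morphism to a curve with reduced fibers. For a complex $G$ of $f^{-1}\cO_C$-modules, let $G'$ be its extension of scalars along $F_C$. Since $F_C$ is finite and flat, $R^if_*G'=F_C^*R^if_*G$. The relative Frobenius $\cO_X'\to\cO_X$ is injective on all fibers, so it is injective and its cokernel is flat over $C$. Thus $E'\subset E_1$ for every vector bundle $E$. On $X^{\sm}$ the subsheaf $E'$ is the kernel of the canonical relative connection $E_1\to\Omega_{X/C}\otimes E_1$.

\subsection{Weak normality}

A reduced scheme $Z$ of finite type over $k$ is \emph{weakly normal} if every finite, birational and bijective morphism from a reduced scheme onto an open subset of $Z$ is an isomorphism. In characteristic $p$ this implies that a rational function is regular wherever its $p$-th power is regular.

\begin{Lemma}\label{wn}
Let $f:X\to C$ be a fibration over a curve in characteristic $p$, with weakly normal general fiber, and let $E$ be a vector bundle on $X$. If a local section of $E_1$ lies in $E'$ on a dense open subset of its domain, then it lies in $E'$.
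\end{Lemma}

\begin{proof}
We can take $E=\cO_X$. The coherent $\cO'_X$-module $\cQ=\cO_X/\cO_X'$ is locally free on $X^{\sm}$. So we must show that its largest subsheaf $\cT$ supported outside $X^{\sm}$ vanishes. For general $c\in C$ the restriction $\cT_c$ embeds into $\cQ_c=\cO_{X_c}/\cO_{X_c}^p$, and hence it is zero by weak normality. So $\cT$ is $\cO_C$-torsion. But $\cQ$ is flat over $C$.
\end{proof}

\subsection{Boundedness}

Numerically flat bundles of fixed rank on a normal projective variety form a bounded family \cite[Theorem 1.1]{La2}. On other schemes we use the following consequence.

\begin{Lemma}\label{bound}
Let $G$ be a bounded complex of $\cO_X$-modules with coherent cohomology on a complete scheme $X$. Then the numbers $h^i(X,G\otimes E)$ are bounded as $E$ runs over the numerically flat bundles of fixed rank.
\end{Lemma}

\begin{proof}
If the assertion holds for two terms of an exact triangle, then it holds for the third. By d\'evissage \cite[Th\'eor\`eme 3.1.2]{EGA} it suffices to verify it, for every subvariety $Z\subset X$, for one coherent $\cO_Z$-module of generic rank one. Take a birational morphism $g:Z_1\to Z$ from a normal projective variety, and an ample line bundle $A$ on $Z_1$ with $R^ig_*A=0$ for $i>0$. Then $h^i(X,g_*A\otimes E)=h^i(Z_1,A\otimes g^*E)$ is bounded.
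\end{proof}

\section{A criterion for exactness}

Let $f:X\to Y$ be a fibration. For $x\in X$ and $y=f(x)$ we denote by $H_x$ the image of $\pi_1^S(X_y,x)$ in $\pi_1^S(X,x)$, and by $K_x$ the kernel of $\pi_1^S(X,x)\to\pi_1^S(Y,y)$. Clearly $H_x\subset K_x$.

Let $E$ be numerically flat and assume that $h^0(X_y,E)$ does not depend on $y$. By Grauert's theorem $f_*E$ is locally free and commutes with base change. By \ref{nef}, $f^*f_*E$ is a subbundle of $E$ with fibers $E(x)^{H_x}$. Hence $(f_*E)^*$ is nef, and $f_*E$ is numerically flat if and only if its determinant is numerically trivial.

\begin{Definition}
A numerically flat bundle $E$ on $X$ is \emph{good} if $h^0(X_y,E)$ does not depend on $y$ and $f_*E$ is numerically flat. The fibration $f$ is \emph{observable} if for every numerically flat $E$ on $X$, every $y\in Y$ and every numerically trivial line subbundle $L\subset E|_{X_y}$, there is a numerically flat bundle $G$ on $X$ such that $L^{-1}$ embeds into $G|_{X_y}$.
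\end{Definition}

\begin{Lemma}\label{test}
A numerically flat bundle $E$ on $X$ is good in each of the following cases.
\begin{enumerate}
\item It becomes good after every base change to a curve.
\item It becomes good after one surjective base change.
\item $Y$ is a projective variety with an ample divisor $A$ and a point $y_0$, and the following holds. Every $y\in Y$ lies together with $y_0$ on an irreducible one-dimensional complete intersection of divisors in multiples of $A$, over whose normalization $E$ is good.
\end{enumerate}
\end{Lemma}

\begin{proof}
In each case $h^0(X_y,E)$ is constant. Numerical triviality of $\det f_*E$ is clear in the first two cases. In the third one the nef line bundle $(\det f_*E)^{-1}$ has degree zero with respect to $A$, and we use the Hodge index theorem.
\end{proof}

Part 1 of the next proposition is a form of the known criterion (cf.\ \cite[Theorem A.1]{EHS} and \cite[Section 3]{LT}). Faithful flatness is essentially \cite[Lemma 8.1]{La1}.

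\begin{Proposition}\label{criterion}
The homomorphism $\pi_1^S(X,x)\to\pi_1^S(Y,y)$ is faithfully flat. If $f$ is observable, then the following holds.
\begin{enumerate}
\item If all numerically flat bundles on $X$ are good, then $H_x=K_x$.
\item If $k$ has positive characteristic and every numerically flat bundle on $X$ has a good Frobenius pull back, then $(K_x)_{\red}\subset H_x$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The functor $f^*$ is fully faithful. A numerically flat subbundle $E$ of a pull back is trivial on all fibers, so $E=f^*f_*E$. This gives faithful flatness by \cite[Proposition 2.21]{DM}.

By Chevalley's theorem \cite[16.1]{Wa}, $H_x$ is the intersection of the stabilizers of the $H_x$-stable lines $\ell=kv$ in the representations $E(x)$. Such a line corresponds to a numerically trivial subbundle $L\subset E|_{X_y}$. Choose $L^{-1}\subset G|_{X_y}$ and a vector $w$ spanning its fiber at $x$. Then $v\otimes w$ is fixed by $H_x$. If $E\otimes G$ is good, this vector lies in the fiber of $f^*f_*(E\otimes G)$ and hence it is fixed by $K_x$. So $K_x$ stabilizes $\ell$. In the second case the same argument shows that $K_x$ stabilizes $\ell^{(n)}$ for some $n$. By \ref{frob}, $(K_x)_{\red}$ then stabilizes $\ell$.
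\end{proof}

\section{Numerically flat sheaves on fibrations over curves}

In this section $k$ has characteristic $p>0$, $f:X\to C$ is a fibration over a curve and $E$ is a numerically flat bundle on $X$. We write $V_n=f_*E_n$. These sheaves are locally free.

Let $t$ be a local parameter at $c\in C$ and let $mX_c$ be the subscheme given by $t^m=0$. The morphism $F^n_X$ maps $p^nX_c$ into $X_c$. So the $n$-th Frobenius pull back of a section or a subbundle of $E|_{X_c}$ extends to $p^nX_c$.

\begin{Proposition}\label{sections}
The bundle $E_n$ is good for all large $n$.
\end{Proposition}

\begin{proof}
The torsion of $R^1f_*E_n$ has length at most $h^0(C,R^1f_*E_n)\le h^1(X,E_n)$. By Lemma \ref{bound} these lengths are bounded by some integer $e$. Fix $m$ with $q=p^m>e$.

Let $s\in H^0(X_c,E_n)$ and let $\hat s\in H^0(qX_c,E_{n+m})$ be the extension of $(F^m)^*s$. For $i\ge1$ let
$$\delta_i:H^0(iX_c,E_{n+m})\to (R^1f_*E_{n+m})_c$$
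be the connecting map for multiplication by $t^i$. Its image is torsion. Hence $\delta_1((F^m)^*s)=t^{q-1}\delta_q(\hat s)=0$, and $(F^m)^*s$ comes from a local section of $V_{n+m}$. By \ref{nef}, Frobenius pull back preserves linear independence of sections on $X_c$. Therefore
$$\rk V_n\le h^0(X_c,E_n)\le\rk V_{n+m}$$
for all $c$ and $n$. The ranks of $V_n$ are non-decreasing and bounded. So for large $n$ the number $h^0(X_c,E_n)$ depends neither on $c$ nor on $n$, and $V_{n+1}=F_C^*V_n$.

Since $h^i(C,V_n)\le h^i(X,E_n)$, the degrees of $V_n$ are bounded. For large $n$ they get multiplied by $p$ at each step, so they vanish.
\end{proof}

\begin{Lemma}\label{uniform}
Let $Q\to C\times T$ be a morphism of schemes of finite type over $k$ and let $c\in C$. There is an integer $e$ with the following property. If $\tau\in T$ and $m>e$, then the image of any $C$-morphism $\Spec\cO_{C,c}/(t^m)\to Q_\tau$ lies on an irreducible component of $Q_\tau$ that dominates $C$.
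\end{Lemma}

\begin{proof}
We work over a neighbourhood of $c$ on which $t$ is an equation of $c$. By noetherian induction we can assume that $T$ is integral, and we can shrink it. Let $J\subset\cO_Q$ be the ideal of $t$-power torsion and choose $e$ with $t^eJ=0$. Then $t$ is a non-zero divisor on the subscheme $Z$ defined by $J$. Shrink $T$ so that $\cO_Z/t\cO_Z$ is flat over $T$. Then $t$ is a non-zero divisor on each $Z_\tau$. The image of $J$ in $\cO_{C,c}/(t^m)$ is killed by $t^e\ne0$, so it contains no unit. Hence the given point lies on $Z_\tau$, and the assertion follows.
\end{proof}

\begin{Proposition}\label{lines}
Let $L\subset E|_{X_c}$ be a numerically trivial line subbundle. After replacing $(C,c)$ by a pointed finite covering and $(E,L)$ by a Frobenius pull back, there is a numerically flat subbundle $S\subset E$ such that $L\subset S|_{X_c}$ and the restriction of $S$ to every fiber is a direct sum of numerically trivial line bundles.
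\end{Proposition}

\begin{proof}
We first deform $L$ on a projective covering of $X$. Let $X^0\to X$ be a disjoint union of normal projective birational models of the irreducible components of $X$. Let $X^1$ be the disjoint union of the normalizations of those components of $X^0\times_XX^0$ that dominate $C$, with projections $q_1,q_2:X^1\to X^0$. Both schemes are flat and projective over $C$. The pull backs of the bundles $E_n$ to $X^0$ form a bounded family. Passing to a scheme of isomorphisms, we find a scheme $T$ of finite type, a vector bundle $\cE$ on $X^0\times T$, an isomorphism $\alpha:q_1^*\cE\to q_2^*\cE$ and points $\tau_n\in T$ such that $(\cE,\alpha)_{\tau_n}$ is the pull back of $E_n$ with its canonical isomorphism.

Let $Q\to C\times T$ parametrize the numerically trivial line subbundles $\cL$ of $\cE$ on the fibers of $X^0\times T\to C\times T$ that satisfy $\alpha(q_1^*\cL)=q_2^*\cL$. The last condition is closed. Numerical triviality is an open condition and it determines the Hilbert polynomial of $\cL$ \cite[XIII, 4.6 and 4.7]{SGA6}. So $Q$ is a locally closed subscheme of finite type of a relative Quot-scheme. The extension of $L_n$ to $p^nX_c$ gives a point of $Q_{\tau_n}$ with values in $\cO_{C,c}/(t^{p^n})$. By Lemma \ref{uniform}, for large $n$ the point $[L_n]$ lies on a one-dimensional subvariety of $Q_{\tau_n}$ that dominates $C$.

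After the allowed replacements we thus have a line subbundle $\cL^0$ of the pull back of $E$ to $X^0$, defined over a neighbourhood of $c$. It is numerically trivial on the fibers and equal to the pull back of $L$ over $c$. Over some dense open subset $U$ of this neighbourhood the map $X^1\to X^0\times_XX^0$ is surjective. There the fiber of $\cL^0$ at a point depends only on the image of this point in $X$. The resulting lines form a closed subset of $\Gr(1,E)_U$, because $X^0\to X$ is proper. By Lemma \ref{graph}, after a further Frobenius pull back they form a line subbundle $\cL\subset E|_{X_U}$.

Next we extend $\cL$ to $X$. Let $\Gamma\subset\Gr(1,E)$ be the reduced closure of the section given by $\cL$. Let $N$ be the dual of the tautological line bundle on $\Gamma$ and let $D$ be the class of a fiber of $\Gamma\to C$. Then $N$ is nef, and it is numerically trivial on the general fiber. Consider a projective birational model of a component $\Gamma_i$ of $\Gamma$, of dimension $d$, with an ample divisor $A$. Choose $a_i\in\QQ$ with $(N-a_iD)A^{d-1}=0$. If $d\ge2$ then
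$$(N-a_iD)^2A^{d-2}=N^2A^{d-2}\ge0.$$
So $N\equiv a_iD$ on $\Gamma_i$. Two components that meet over the generic point of $C$ share a one-dimensional subvariety dominating $C$, so they have the same $a_i$. Since the generic fiber is connected, $N\equiv aD$ on $\Gamma$ for some $a\in\QQ$.

As $N$ is ample on the fibers of $\Gamma\to X$, this map is finite. It is an isomorphism over $U$. Let $t_1$ be a local parameter at any point of $C$, and let $h$ be a local section of $\cO_\Gamma\supset\cO_X$ with $t_1h\in\cO_X$. Then $t_1h$ vanishes at all points of the fiber $t_1=0$. This fiber is reduced, so $h\in\cO_X$. Hence $\Gamma\simeq X$ and $\cL$ extends to a line subbundle of $E$. By continuity its fibers agree with those of $\cL^0$ also over $c$, so $\cL|_{X_c}=L$.

After one more covering $a$ is an integer, and $M=\cL\otimes f^*\cO_C(ac)$ is numerically trivial. By Proposition \ref{sections} we can assume that $E\otimes M^{-1}$ is good. Then $S=M\otimes f^*f_*(E\otimes M^{-1})$ has the required properties.
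\end{proof}

The following definition makes sense for a fibration over any base. For $x\in X_y$ let $S_x\subset E(x)$ be the span of all lines $\ell$ such that $\ell^{(n)}$ is $H_x$-stable for some $n$. It depends only on $E|_{X_y}$. For fixed $y$ and large $n$, the spaces $S_x^{(n)}$, $x\in X_y$, are the fibers of the sum of all numerically trivial line subbundles of $E_n|_{X_y}$. Each of these line subbundles is a direct summand of this sum.

\begin{Corollary}\label{socle}
After a finite covering of $C$, for some $n$ the spaces $S_x^{(n)}$ are the fibers of a numerically flat subbundle of $E_n$.
\end{Corollary}

\begin{proof}
Choose a fiber $X_c$ on which $\dim S_x$ is maximal, and finitely many numerically trivial line subbundles of some $E_n|_{X_c}$ that span the spaces $S_x^{(n)}$. Apply Proposition \ref{lines} to each of them, and pass to a common pointed covering and a common larger $n$. The sum $S$ of the resulting subbundles is numerically flat. We have $S(x)\subset S_x^{(n)}$ for all $x$, with equality over $c$. By the choice of $c$, equality holds everywhere.
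\end{proof}

\section{Liftable and isotrivial fibrations over curves}

We keep the notation of the previous section. The degree of a coherent sheaf on $C$ includes the length of its torsion. A \emph{lifting to $W_2(k)$} of a morphism is a morphism of flat $W_2(k)$-schemes that reduces to it modulo $p$.

\begin{Theorem}\label{lift}
Assume that the general fiber of $f:X\to C$ is weakly normal and that $f$ has a lifting $\tilde X\to\tilde C$ to $W_2(k)$. Then for every numerically flat bundle $E$ on $X$ we have $\deg f_*E=0$, and every coherent subsheaf of $R^1f_*E$ has degree $\le0$. In particular, $E$ is good.
\end{Theorem}

\begin{proof}
\emph{Step 1. Two complexes.} Let $\tilde P$ be the sheaf of polynomial algebras over $f^{-1}\cO_{\tilde C}$ with one variable $T_s$ for each local section $s$ of $\cO_{\tilde X}$. Let $\tilde I$ be the kernel of the map $\tilde P\to\cO_{\tilde X}$, $T_s\mapsto s$. Put $P=\tilde P/p\tilde P$. By flatness, $I=\tilde I/p\tilde I$ is the kernel of $P\to\cO_X$. Set $\Omega=\Omega_{P/f^{-1}\cO_C}\otimes_P\cO_X$ and consider the complexes
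$$\cN=[I/I^2\mathop{\longrightarrow}^{d}\Omega],\qquad \cD=[P/I^2\mathop{\longrightarrow}^{d}\Omega]$$
in degrees $0$ and $1$. The first one is a shift of the naive cotangent complex of $f$. So it has coherent cohomology sheaves and $\cH^1(\cN)=\Omega_{X/C}$.

Sending a function to the $p$-th power of any of its lifts defines a ring homomorphism $\iota:\cO_X\to P/I^2$. It makes $\cD$ a complex of $\cO_X$-modules, and we set $\cD(E)=\cD\otimes_{\iota}E$. Letting $\cO_C$ act through $P$, we get an exact sequence of complexes of $f^{-1}\cO_C$-modules
$$0\to\cN\otimes E_1\mathop{\longrightarrow}^{j}\cD(E)\mathop{\longrightarrow}^{\pi}E_1\to0.$$
Write $\cH^{10}(E)=R^1f_*(\cN\otimes E)$, $\cH^{01}(E)=R^1f_*E$ and $\cH(E)=R^1f_*\cD(E)$. The long exact sequence shows that $\cH(E)$ is coherent, and it contains
\begin{equation}\label{hodge}
V_1\mathop{\longrightarrow}^{\theta}\cH^{10}(E_1)\mathop{\longrightarrow}^{j}\cH(E)\mathop{\longrightarrow}^{\pi}\cH^{01}(E_1).
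\end{equation}
Passing to the first cohomology sheaf and restricting to $X^{\sm}$ gives a map
$$\rho:\cH^{10}(E)\to(f|_{X^{\sm}})_*(\Omega_{X/C}\otimes E).$$

The morphism $\iota:E\to\cD(E)$ is $p$-linear over $\cO_C$. Let $\iota':E'\to\cD(E)$ be its linearization. Then $\pi\iota'$ is the inclusion $E'\subset E_1$, so $\theta$ kills $f_*E'=F_C^*V_0$. On the other hand, $\rho\theta$ is up to sign the canonical relative connection. So Lemma \ref{wn} gives
\begin{equation}\label{kernel}
\ker\theta=F_C^*V_0.
\end{equation}

Locally on $\tilde C$ choose an \'etale coordinate $t$, and extend $\partial=d/dt$ to $\tilde P$ by $\partial T_s=0$. Since $\partial I^2\subset I$, we get morphisms of complexes $\kappa:\cN\to\cO_X$ and $\nabla:\cD\to\cO_X$. The first one is $\cO_X$-linear and the second one commutes with multiplication by $p$-th powers. They induce an $\cO_C$-linear map $\kappa:\cH^{10}(E)\to\cH^{01}(E)$ and an additive map $\nabla:\cH(E)\to\cH^{01}(E_1)$ such that
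\begin{equation}\label{leibniz}
\nabla j=\kappa,\qquad\nabla\iota=0,\qquad\nabla(az)=a\nabla(z)+\partial(a)\pi(z)\quad\hbox{for }a\in\cO_C.
\end{equation}
A change of coordinate multiplies $\kappa$ and $\nabla$ by a unit.

\medskip
\emph{Step 2. The divided Frobenius.} Locally on $\tilde C$ choose a lifting $\Phi$ of the absolute Frobenius, compatible with the Frobenius of $W_2(k)$. Extend it to $\tilde P$ by $\Phi(T_s)=T_s^p$, and define $\delta:\tilde P\to P$ by
$$\Phi(g)=g^p+p\,\delta(g).$$
For $g,h\in\tilde I$ and $a\in\tilde P$ we have $\delta(g+h)\equiv\delta(g)+\delta(h)$ and $\delta(ag)\equiv a^p\delta(g)$ modulo $I^p\subset I^2$. So $\delta$ induces a map $\varphi^0$ from $I/I^2=\tilde I/(p\tilde I+\tilde I^2)$ to $P/I^2$, linear with respect to $\iota$. Define $\varphi^1:\Omega\to\Omega$ by $\varphi^1(a\,dT_s)=a^pT_s^{p-1}dT_s$.

Write $\partial\Phi(t)=pu$ with $u\in\cO_C$. For $g\in\tilde I$, differentiate the definition of $\delta$, divide by $p$ and reduce modulo $I$. This gives the following equalities in $\cO_X$:
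$$\frac{\partial\delta(g)}{\partial T_s}=T_s^{p-1}\Big(\frac{\partial g}{\partial T_s}\Big)^p,\qquad \partial\delta(g)=u\,(\partial g)^p.$$
The first one says that $\varphi=(\varphi^0,\varphi^1):\cN\to\cD$ is a morphism of complexes. So it induces a $p$-linear map $\varphi:\cH^{10}(E)\to\cH(E)$. The second one says that
\begin{equation}\label{horizontal}
\nabla\varphi=u\,\pi\iota\kappa.
\end{equation}
Any other lifting of $F_C$ has the form $a\mapsto\Phi(a)+pw(\partial a)^p$ for some $w\in\cO_C$. The same formula then holds on $\tilde P$. So changing $\Phi$ replaces $\varphi$ by $\varphi+w\,\iota\kappa$.

Let $\varphi'$ be the linearization of $\varphi$. On the first cohomology sheaves it induces the inverse Cartier operator $\Omega'_{X/C}\to\Omega_{X/C}/d\cO_X$ tensored with $E$. This map is injective on $X^{\sm}$.

\medskip
\emph{Step 3. Admissible pairs.} Call a pair of coherent subsheaves $\cA\subset\cH^{10}(E)$, $\cB\subset\cH^{01}(E)$ \emph{admissible for $E$} if $\kappa(\cA)\subset\cB$ and $\rho|_{\cA}$ is injective. For such a pair let $\cM\subset\cH(E)$ be the $\cO_C$-submodule generated by $\varphi(\cA)$ and $\iota(\cB)$. By Step 2 it does not depend on $\Phi$, so it is defined on the whole of $C$.

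We claim the following. If local sections $a\in F_C^*\cA$, $b\in F_C^*\cB$ and $z\in\cH^{10}(E_1)$ satisfy
$$\varphi'(a)+\iota'(b)=j(z)\quad\hbox{and}\quad\rho(z)=0,$$
then $a$, $b$ and $z$ vanish. To see this, pass to the first cohomology sheaf of $\cD(E)$ on $X^{\sm}$. This kills $\iota'(b)$ and $j(z)$. Injectivity of the inverse Cartier operator gives $(F_C^*\rho)(a)=0$, and hence $a=0$. Now consider the exact sequence
$$0\to E'\oplus(\cN\otimes E_1)\mathop{\longrightarrow}^{(\iota',j)}\cD(E)\to E_1/E'\to0.$$
It shows that locally on $C$ the pair $(b,-z)$ is the coboundary of a section $g$ of $f_*(E_1/E')$. On $X^{\sm}$ the canonical connection embeds $E_1/E'$ into $\Omega_{X/C}\otimes E_1$, and it sends $g$ to $\pm\rho(z)=0$. So $g=0$ by Lemma \ref{wn}, which proves the claim.

Taking $z=0$ in the claim and using the effect of a change of $\Phi$, we obtain an exact sequence
\begin{equation}\label{conjugate}
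0\to F_C^*\cB\to\cM\to F_C^*\cA\to0.
\end{equation}
Set $\cA_1=j^{-1}(\cM)$ and $\cB_1=\pi(\cM)$. By the claim, $\rho$ is injective on $\cA_1$. By (\ref{leibniz}) and (\ref{horizontal}) we have $\nabla(\cM)\subset\pi(\cM)$, so $\kappa(\cA_1)=\nabla j(\cA_1)\subset\cB_1$. Thus $(\cA_1,\cB_1)$ is admissible for $E_1$. From (\ref{hodge}) and (\ref{kernel}) we get an exact sequence
$$0\to F_C^*V_0\to V_1\to\cA_1\to\cM\to\cB_1\to0.$$
Together with (\ref{conjugate}) it yields
\begin{equation}\label{degree}
\deg\cA_1+\deg\cB_1-\deg V_1=p\,(\deg\cA+\deg\cB-\deg V_0).
\end{equation}

\medskip
\emph{Step 4. Iteration.} For any coherent $\cB\subset R^1f_*E$ the pair $(0,\cB)$ is admissible. Repeating Step 3 gives pairs $(\cA_n,\cB_n)$ admissible for $E_n$. Let $\Lambda$ be a line bundle on $C$ with $\chi(\Lambda)=0$, so that $\deg G=\chi(G\otimes\Lambda)$ for every coherent sheaf $G$. By (\ref{degree}) and the Leray spectral sequence,
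\begin{align*}
p^n(\deg\cB-\deg V_0)&\le h^0(\cA_n\otimes\Lambda)+h^0(\cB_n\otimes\Lambda)+h^1(V_n\otimes\Lambda)\\
&\le h^1(X,\cN\otimes f^*\Lambda\otimes E_n)+h^1(X,f^*\Lambda\otimes E_n).
\end{align*}
The right hand side is bounded by Lemma \ref{bound}. Hence $\deg\cB\le\deg V_0$.

On a curve $B\to X$ that is finite over $C$, the map $V_0|_B\to E|_B$ is injective at a general point. So $\deg V_0\le0$. This gives $\deg\cB\le0$, and taking $\cB=0$ gives $\deg V_0=0$. In particular $R^1f_*E$ is torsion free. So $h^0(X_c,E)=\rk V_0$ for all $c$, and $E$ is good.
\end{proof}

\begin{Proposition}\label{isotrivial}
Let $U$ be a reduced scheme of finite type over $k$ and let $u:U\times C\to X$ be a $C$-morphism. Assume either that $u$ is an isomorphism, or that $u$ is birational and the general fiber of $f$ is weakly normal. Then every numerically flat bundle $E$ on $X$ is good.
\end{Proposition}

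\begin{proof}
By Proposition \ref{sections} and descending induction we can assume that $E_1$ is good. Put $\cQ=\cO_U/\cO_U^p$. Then $u^*E_1/(u^*E)'=\cQ\otimes_{\cO_U^p}(u^*E)'$. For a quotient $\cT$ of $\cQ$ of finite length, let $W_{\cT}$ be the direct image on $C$ of $\cT\otimes_{\cO_U^p}(u^*E)'$. It is an iterated extension of bundles of the form $E_1|_{\{z\}\times C}$, so it is numerically flat. Hence the natural map $V_1\to W_{\cT}$ has constant rank and a numerically flat kernel.

Choose $\cT$ for which this kernel is smallest. By Krull's intersection theorem the kernel then consists of the sections whose pull back by $u$ lies in $(u^*E)'$. These are exactly the sections of $E'$: this is clear in the first case and follows from Lemma \ref{wn} in the second. So the kernel is $F_C^*V_0$, and $\deg V_0=0$. Finally, for $s\in H^0(X_c,E)$ the element $F^*s\in V_1(c)$ maps to zero in $W_{\cT}(c)$. Thus $h^0(X_c,E)\le\rk V_0$ for all $c$, and $E$ is good.
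\end{proof}

\section{Numerically flat sheaves in characteristic zero}

In this section $k$ has characteristic zero and $f:X\to Y$ is a fibration with weakly normal general fiber. Choose surjective morphisms $g_0:X^0\to X$ and $X^1\to X^0\times_XX^0$ from disjoint unions of smooth projective varieties, and let $g_1:X^1\to X$ be the induced map. Let $\nu:X^w\to X$ be the relative spectrum of the equalizer of $g_{0*}\cO_{X^0}\rightrightarrows g_{1*}\cO_{X^1}$. Then $X^w$ is reduced and $\nu$ is finite. Moreover, $\nu$ is bijective, because $X^0\to X^w$ is surjective and constant on the fibers of $g_0$.

\begin{Lemma}\label{factor}
Let $Y_1$ be the normalization of an irreducible component of $Y$. Then $X_{Y_1}\to X$ factors through $\nu$. In particular, so does the inclusion of every fiber of $f$.
\end{Lemma}

\begin{proof}
The map $(X^w\times_XX_{Y_1})_{\red}\to X_{Y_1}$ is finite and bijective. It is an isomorphism over the smooth locus of $X_{Y_1}\to Y_1$, which is normal. It is also an isomorphism over a dense open subset of $Y_1$, as the general fibers of the source are reduced and those of the target are weakly normal. Any remaining scheme-theoretic point is not generic in its fiber and does not map to the generic point of $Y_1$. By flatness $X_{Y_1}$ has depth at least $2$ at such a point. So the map is an isomorphism.
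\end{proof}

The next lemma is due to Simpson (see \cite[Corollary 3.10 and the remarks after it]{Si}). We recall the argument.

\begin{Lemma}\label{simpson}
Numerically flat bundles on smooth complex projective varieties carry flat holomorphic connections that are compatible with pull backs and make all homomorphisms horizontal.
\end{Lemma}

\begin{proof}
Call a \emph{presentation} of $E$ an isomorphism $E\simeq(U,\bar\partial+\eta)$, where $U$ is a direct sum of unitary flat bundles and $\eta$ is a strictly upper triangular $(0,1)$-form with $\partial\eta=0$. Then $\partial+\bar\partial+\eta$ is a flat connection on $E$. The $\partial$-closed $U$-valued $(0,q)$-forms are exactly the harmonic ones. They form a subcomplex of the Dolbeault complex of $E$. The inclusion is a quasi-isomorphism, since it is one on each graded piece.

Apply this to the sheaf of homomorphisms between two presented bundles. In degree $0$ we see that all homomorphisms are horizontal, so the connection does not depend on the presentation. In degree $1$ we see that an extension of presented bundles has a presentation. Every numerically flat bundle is an iterated extension of unitary flat bundles \cite[Theorem 1.18]{DPS}, so it has a presentation. Finally, presentations pull back to presentations.
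\end{proof}

\begin{Lemma}\label{local-system}
Let $k=\CC$ and let $E$ be numerically flat on $X$. There are a local system $\LL$ on $X^{\an}$ and an isomorphism $(\nu^*E)^{\an}\simeq\LL\otimes\cO^{\an}_{X^w}$ that induce the connection of Lemma \ref{simpson} on every smooth projective variety mapping to $X^w$.
\end{Lemma}

\begin{proof}
Let $\LL_i$ be the sheaf of horizontal sections of $g_i^*E$, and let $\LL$ be the equalizer of $g_{0*}\LL_0\rightrightarrows g_{1*}\LL_1$. By GAGA and the definition of $X^w$, it is a subsheaf of $(\nu^*E)^{\an}$. By proper base change, $\LL_x$ consists of those sections of $\LL_0$ over $g_0^{-1}(x)$ that are constant as functions with values in $E(x)$.

Every constant function is such a section. Indeed, take a disjoint union of smooth projective varieties mapping onto $g_0^{-1}(x)$. This map is a topological quotient map, and the pull back of the constant function is horizontal by Lemma \ref{simpson}. So $\LL_x\to E(x)$ is bijective for every $x$. It follows that $\LL$ is a local system with $\LL\otimes\cO^{\an}_{X^w}\simeq(\nu^*E)^{\an}$.

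Two connections on a smooth projective variety can be compared after a surjective morphism from another such variety. So it suffices to check the last assertion for maps that lift to $X^0$, where it is clear.
\end{proof}

\begin{Proposition}\label{zero}
The fibration $f$ is observable and every numerically flat bundle on $X$ is good.
\end{Proposition}

\begin{proof}
Fix a numerically flat bundle $E$, and for observability also a line subbundle $L$ on a fiber. All our data, including the factorizations from Lemma \ref{factor}, are defined over a countable algebraically closed field $k_0$, which we embed into $\CC$. So we can assume that $k=\CC$, provided that the bundle required for observability is found over $k_0$.

Let $\LL$ be as in Lemma \ref{local-system}. By Lemma \ref{factor}, $E|_{X_y}\simeq\LL\otimes\cO_{X_y}$ for every $y$. Sections and numerically flat subbundles of $E|_{X_y}$ become horizontal on a projective resolution of $X_y$. So they correspond exactly to sections and local subsystems of $\LL|_{X_y}$. Let $\Delta_x$ be the image of $\pi_1(X_y^{\an},x)$ in $\Pi=\pi_1(X^{\an},x)$. We have shown that $H_x$ and $\Delta_x$ have the same fixed vectors and the same stable lines in $E(x)$.

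Stabilizers in $\Pi$ of vectors and lines are closed in the pro-finite topology. This is Malcev's argument: the representation and a given vector $v$ are defined over a finitely generated subring of $\CC$, and an inequality $\gamma v\ne v$ or $\gamma v\wedge v\ne0$ persists over some finite residue field. So we can replace $\Delta_x$ by its pro-finite closure. By \cite[X, Corollaire 1.4]{SGA1} and the Riemann existence theorem, this closure is the kernel of the map from $\Pi$ to the \'etale fundamental group of $Y$. It is therefore normal, and it is preserved by transport along paths.

Consequently the spaces $E(x)^{H_x}$ form a local subsystem of $\LL$. So $h^0(X_y,E)$ is constant and $f^*f_*E$ has degree zero on all curves. Thus $E$ is good.

Similarly, the spans of the $H_x$-stable lines form a local subsystem $\mathbb S\subset\LL$, and hence a numerically flat subbundle $S\subset\nu^*E$. The description by $H_x$-stable lines is invariant under $\Aut(\CC/k_0)$, so $S$ is defined over $k_0$. By GAGA, $\mathbb S\otimes\cO_X^{\an}$ is an algebraic vector bundle $G$ on $X$, and $\nu^*G\simeq S$. Spreading out $G$ and this isomorphism and specializing, we can assume that both are defined over $k_0$. Then $G$ is numerically flat. Its restriction to a fiber is isomorphic to the sum of all numerically trivial line subbundles of $E$ on this fiber. So $L$ is a direct summand of the restriction of $G$, and $L^{-1}$ embeds into the restriction of $G^*$.
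\end{proof}

\section{S-fundamental group scheme of a fibration}

\begin{Theorem}\label{mainA}
Let $f:X\to Y$ be any fibration in characteristic $p>0$. Then $f$ is observable, and for every numerically flat bundle $E$ on $X$ the bundles $E_n$ are good for all large $n$. For every $x\in X$ we have $(H_x)_{\red}=(K_x)_{\red}$, and the sequence
$$\pi_1^S(X_y,x)(k)\to\pi_1^S(X,x)(k)\to\pi_1^S(Y,y)(k)\to1$$
is exact.
\end{Theorem}

\begin{proof}
Let $k_0\subset k$ be a countable algebraically closed field over which $f$ and $E$ are defined. For the first two assertions we can enlarge $k$ and assume that it is uncountable, provided that the bundle required for observability is found over $k_0$.

By Proposition \ref{sections}, the limit $a$ of the non-decreasing sequence $h^0(X_y,E_n)$ is constant along curves in $Y$. So it does not depend on $y$. The closed sets $\{y:h^0(X_y,E_n)\ge a\}$ increase with $n$ and cover $Y$. As $k$ is uncountable, they are equal to $Y$ for large $n$. For such $n$ we have $f_*E_{n+m}=(F_Y^m)^*f_*E_n$. By Proposition \ref{sections} this bundle has degree zero on any given curve for large $m$. Hence $E_n$ is good.

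Now consider the spaces $S_x\subset E(x)$ from Section 3. By Corollary \ref{socle} their dimension $s$ is constant. We claim that they form a closed subset $\Gamma\subset\Gr(s,E)$ defined over $k_0$. By its definition, $\Gamma$ is invariant under $\Aut(k/k_0)$. Let $Z$ be an irreducible component of $X$ and let $\xi\in Z(k)$ be generic over $k_0$. Let $\Gamma_Z$ be the smallest closed subset of $\Gr(s,E)$ that is defined over $k_0$ and contains $S_\xi$. It is irreducible and it maps onto $Z$. Its $k_0$-generic points form a single orbit of $\Aut(k/k_0)$, so they lie in $\Gamma$.

Given any $\gamma\in\Gamma_Z$, take a curve $B\to\Gamma_Z$ passing through $\gamma$ and $S_\xi$. It defines a subbundle $R\subset E|_B$. All but countably many $b\in B$ map to $k_0$-generic points, and for these $R(b)=S_b$. Apply Corollary \ref{socle} to $X_B\to B$ and restrict to the tautological section. We see that on a finite covering of $B$ the spaces $S_b^{(n)}$ form a subbundle of $E_n$ for some $n$. It agrees with $R_n$ at infinitely many points, hence everywhere. So $\gamma\in\Gamma$. Thus $\Gamma$ is the union of the sets $\Gamma_Z$, which proves the claim.

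By Lemma \ref{graph}, for large $n$ the spaces $S_x^{(n)}$ form a subbundle $S\subset E_n$, defined over $k_0$. By Corollary \ref{socle} it has degree zero on all curves, so it is numerically flat. Let $L\subset E|_{X_y}$ be a numerically trivial line subbundle. For large $n$ the bundle $L^{p^n}$ is a direct summand of $S|_{X_y}$. So $L^{-1}$ embeds into the restriction of $S^*\otimes E^{\otimes(p^n-1)}$, and $f$ is observable.

The remaining assertions follow from Proposition \ref{criterion}, since faithfully flat homomorphisms of affine group schemes over $k$ are surjective on $k$-points \cite[III, \S3, 7.6]{DG}.
\end{proof}

We call a fibration \emph{birationally isotrivial} if $Y$ is irreducible and the geometric generic fiber is birational to a scheme defined over $k$.

\begin{Theorem}\label{mainB}
Let $f:X\to Y$ be a fibration with weakly normal general fiber. Assume that one of the following conditions holds:
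\begin{enumerate}
\item $k$ has characteristic zero;
\item $k$ has characteristic $p>0$, $Y$ is smooth and projective, and $f$ lifts to $W_2(k)$;
\item $f$ is birationally isotrivial.
\end{enumerate}
Then for every $x\in X$ the sequence of group schemes
$$\pi_1^S(X_y,x)\to\pi_1^S(X,x)\to\pi_1^S(Y,y)\to1$$
is exact. Moreover, for every numerically flat bundle $E$ on $X$ the sheaf $f_*E$ is numerically flat and commutes with base change.
\end{Theorem}

\begin{proof}
In characteristic zero this follows from Propositions \ref{zero} and \ref{criterion}. In positive characteristic $f$ is observable by Theorem \ref{mainA}, so it remains to show that $E$ is good. We can assume that $\dim Y>0$. We use Lemma \ref{test} (3) with a general point $y_0$.

In case 2 let $\tilde X\to\tilde Y$ be a lifting. It is flat by the fiberwise criterion. The $p$-th power of any line bundle on $Y$ lifts to $\tilde Y$, since the $p$-th powers of lifted transition functions do not depend on the lifts. So some very ample line bundle $A$ lifts. Take $m\ge3$ with $H^1(Y,A^m)=0$. Then all sections of $A^m$ lift. By Bertini's theorem, any $y$ lies together with $y_0$ on a smooth connected complete intersection curve $C$ of divisors in $|A^m|$. Lifts of its equations cut out a flat lifting $\tilde C\subset\tilde Y$. Hence $X_C\to C$ lifts to $W_2(k)$, and $E$ is good over $C$ by Theorem \ref{lift}.

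In case 3, Lemma \ref{test} (2) allows us to replace $Y$ by a projective variety mapping onto it. So we can assume that there are a smooth $k$-scheme $U$ and a birational $Y$-map $U\times Y\dashrightarrow X$. It induces birational maps on the fibers over a dense open set containing $y_0$. For any curve $C\to Y$ through $y_0$ we get a birational $C$-map $U\times C\dashrightarrow X_C$. As $X_C$ is complete, its indeterminacy locus has codimension at least $2$, so it projects to a nowhere dense subset of $U$. After shrinking $U$ we can apply Proposition \ref{isotrivial}.
\end{proof}

\begin{Corollary}
In positive characteristic, $(*)$ is exact for every fibration that becomes the projection of a product after a surjective base change.
\end{Corollary}

\begin{proof}
All numerically flat bundles are good by Proposition \ref{isotrivial} and Lemma \ref{test}. Now use Theorem \ref{mainA} and Proposition \ref{criterion}.
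\end{proof}

For a projection $Z\times Y\to Y$, the first map in $(*)$ has a retraction induced by the other projection. So in this case exactness is the product formula.

\begin{Corollary}\label{large}
Fix an integer $N$ and two numerical polynomials. There is an integer $p_0$ with the following property. Let $k$ have characteristic $p>p_0$. Let $Y\subset\PP^N_k$ and $X\subset\PP^N_k\times Y$ have the given Hilbert polynomials with respect to $\cO(1)$ and $\cO(1,1)$. If $Y$ is smooth and $X\to Y$ is a fibration with weakly normal general fiber, then $(*)$ is exact.
\end{Corollary}

\begin{proof}
Pairs $(Y,X\subset\PP^N\times Y)$ with the given Hilbert polynomials are parametrized by a scheme $T$ of finite type over $\ZZ$. By generic smoothness and noetherian induction, after inverting finitely many primes $T$ is set-theoretically a union of locally closed subschemes that are smooth over $\ZZ$. So for large $p$ every $k$-point of $T$ lifts to $W_2(k)$, and Theorem \ref{mainB} applies.
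\end{proof}

\begin{Corollary}
Under the assumptions of Theorem \ref{mainB} or of Corollary \ref{large}, the sequence
$$\pi_1^N(X_y,x)\to\pi_1^N(X,x)\to\pi_1^N(Y,y)\to1$$
is exact.
\end{Corollary}

\begin{proof}
Let $G$ be a finite quotient of $\pi_1^S(X,x)$. The groups $\pi_1^N(X_y,x)$ and $H_x=K_x$ have the same image in $G$. So this image is normal, and the quotient by it is a finite quotient of $\pi_1^S(Y,y)$. Every finite quotient of $\pi_1^S(Y,y)$ arises in this way, and we pass to the limit.
\end{proof}

\begin{Remark}
Theorem \ref{mainB} holds over an arbitrary field, for a rational point $x$, if its hypotheses hold over the algebraic closure. Indeed, Proposition \ref{criterion} (1) does not use that $k$ is algebraically closed, and goodness can be checked over the algebraic closure. The bundle required for observability exists over some finite extension, and we replace it by its direct image on $X$.
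\end{Remark}

\section{Fibrations with a non-exact homotopy sequence}

Let $f:X\to\PP^1$ be a fibration such that $R^1f_*\cO_X$ commutes with base change and has $\cO(1)$ as a direct summand. For any $y\in\PP^1$, a non-zero section of $\cO(1)$ vanishing at $y$ gives a class in $H^1(X,\cO_X)$. The corresponding extension $E$ of $\cO_X$ by $\cO_X$ is trivial on $X_y$ and non-trivial on all other fibers. So for $x\in X_y$ the group $H_x$ acts trivially on $E(x)$. The group $K_x$ does not, since $E$ is not a pull back. Hence $(*)$ is not exact.

\begin{Example}
Let $Z$ be the cuspidal cubic. The group $\GG_m$ acts on $Z$ by scaling the coordinate on the normalization, and it acts on $H^1(Z,\cO_Z)$ with weight $\pm1$. Twisting $Z$ by the $\GG_m$-torsor of $\cO(1)$ or $\cO(-1)$ gives a Zariski locally trivial fibration $X\to\PP^1$ with $R^1f_*\cO_X=\cO(1)$. It is defined and flat over $\ZZ$. So weak normality cannot be omitted in any of the three cases of Theorem \ref{mainB}. Since group schemes in characteristic zero are reduced, the example also shows that Theorem \ref{mainA} has no analogue there.
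\end{Example}

\begin{Example}
In characteristic $p$, Moret-Bailly \cite{MB} constructed an abelian scheme of relative dimension $2$ over $\PP^1$ with Lie algebra $\cO(1)\oplus\cO(-p)$. For the dual abelian scheme $f:X\to\PP^1$ this bundle is $R^1f_*\cO_X$. As in \cite{EHV}, we get a smooth morphism of smooth projective varieties for which $(*)$ is not exact. So one must pass to reduced subgroups in Theorem \ref{mainA}, and the lifting cannot be omitted in Theorem \ref{mainB} (2).
\end{Example}

We do not know whether the assumption that $Y$ is smooth and projective is needed in Theorem \ref{mainB} (2). It is used only to find enough liftable curves in $Y$.

\end{document}
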